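# Every σ-compact subgroup of $\mathbb R_{>0}$ is the scaling group of a finitely generated solvable group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a subgroup of $\mathbb R_{>0}$ is the scaling group of a finitely generated group if and only if it is σ-compact, and that the group can always be taken solvable. In particular every countable subgroup occurs, which answers a question of Genevois and Tessera. More generally, the non-empty sets of scaling factors of quasi-isometries between two finitely generated groups are exactly the cosets of σ-compact subgroups. As a consequence, there are quasi-isometric solvable groups that do not become bi-Lipschitz equivalent after passing to finite-index subgroups or finite extensions.

## 1. Introduction

Write $S^{+R}$ for the closed $R$-neighbourhood of a set $S$, and $\partial_RS=S^{+R}\cap (S^c)^{+R}$. Let $X,Y$ be finitely generated groups, or connected graphs of bounded degree. Following Genevois and Tessera [GT1], a quasi-isometry $f:X\to Y$ is **$\kappa$-scaling** if there are $C,R$ such that
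$$\big|\,|f^{-1}(S)|-\kappa|S|\,\big|\le C|\partial_RS|\qquad\text{for all finite }S\subset Y.\tag{1}$$
Let $\mathrm{Sc}(X,Y)$ be the set of $\kappa>0$ for which such an $f$ exists. The **scaling group** of $X$ is $\mathrm{Sc}(X)=\mathrm{Sc}(X,X)$.

Scaling factors are unchanged by bounded perturbation, multiply under composition, and are inverted by quasi-inverses. For amenable spaces, a quasi-isometry has at most one factor [GT1, §3]. By Whyte's theorem [Wh], a quasi-isometry is $1$-scaling exactly when it is at bounded distance from a bi-Lipschitz bijection.

**Previous results.** Few scaling groups of groups were known.

* The scaling group is $\mathbb R_{>0}$ for non-amenable groups, lattices in Carnot groups or Sol, and solvable Baumslag–Solitar groups [GT1].
* It is trivial for $F\wr H$ when $F\ne1$ is finite and $H$ is amenable, finitely presented and one-ended [GT2].
* It is generated by finitely many primes for lamplighters over $\mathbb Z$ and their higher-rank analogues [Dy, DPT, GT1].

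Genevois and Tessera asked which finite sets of positive reals generate the scaling group of a group ([GT1, Question 7.6], as formulated in [Le]). Levitin [Le] realized every finitely generated subgroup of $\mathbb R_{>0}$ by a graph of bounded degree, but his graphs are far from Cayley graphs. The question for groups is listed as open in Dumoncel's 2026 thesis [Du2, Question 1.5.19].

**New results.** We give a complete classification.

**Theorem 1.** *Let $\Gamma\le\mathbb R_{>0}$ be a σ-compact subgroup and let $\kappa>0$. There are finitely generated solvable groups $G,G'$, of derived length at most $5$, such that every quasi-isometry $G\to G'$ is scaling and*
$$\mathrm{Sc}(G,G')=\kappa\Gamma .$$
*Conversely, for any $X,Y$ as above, $\mathrm{Sc}(X,Y)$ is empty or a coset of a σ-compact subgroup.*

Composing self-quasi-isometries of $G$ with a fixed quasi-isometry $G\to G'$ gives the following.

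**Corollary 2.** *A subgroup of $\mathbb R_{>0}$ is the scaling group of a finitely generated group if and only if it is σ-compact. The group can be chosen solvable, with every self-quasi-isometry scaling.*

Thus $\langle 6\rangle$, $\langle\pi\rangle$, $\mathbb Q_{>0}$ and all other countable subgroups occur. So do uncountable proper subgroups, such as the group generated by a multiplicatively independent Cantor set. The corollary also completes the classification for graphs begun in [Le].

Dymarz [Dy] found the first quasi-isometric groups that are not bi-Lipschitz equivalent. Finitely presented examples appear in [DPT], and nilpotent ones in a recent preprint of Burago [Bu]. Those pairs consist of a group and a finite-index subgroup. We obtain an obstruction that survives all changes of finite index.

**Corollary 3.** *There are quasi-isometric finitely generated solvable groups that cannot be joined by any finite chain of bi-Lipschitz bijections and homomorphisms, in either direction, with finite kernel and finite-index image.*

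*Proof.* Every map in such a chain is scaling with a rational factor. Apply Theorem 1 with $\Gamma=\{1\}$ and $\kappa$ irrational. ∎

**Method.** Section 3 shows that placing finite lamps on cosets in a group $P$ forces quasi-isometries to permute those cosets bijectively. Section 4 chooses the cosets so that the logarithms of the stretch factors of a quasi-isometry are exactly the bounded solutions of a prescribed equivariant linear system with integrality conditions. Section 5 builds a system whose bounded solutions see only finitely many points of a given subshift. The densities of those points determine the scaling factor.

Section 3 follows the strategy of [GT2], which uses leaves, squares of leaves and a counting argument. Dumoncel [Du1] extended that strategy to lamps on the cosets of a normal subgroup. We need non-normal subgroups and base groups that need not be finitely presented, so we give a direct proof based on the Hex theorem. The three-line argument in §4.2 is an elementary case of pattern rigidity in the sense of [Sch, MSW].

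## 2. Preliminaries

**Proof of the converse in Theorem 1.** Fix base points $x_0,y_0$. Let $Z_n$ be the set of pairs $(f,\kappa)$ such that $f$ is a quasi-isometry with all constants at most $n$, $d(f(x_0),y_0)\le n$, $\kappa\in[1/n,n]$, and (1) holds with $C=R=n$.

For finite $S$, the sets $f^{-1}(S)$ all lie in one finite set depending on $S$ and $n$. So the defining conditions pass to pointwise limits, and $Z_n$ is compact. The set $\mathrm{Sc}(X,Y)$ is the union of the projections of the $Z_n$, so it is σ-compact. If it contains $\kappa$, it equals $\kappa\,\mathrm{Sc}(X)$. ∎

We use three elementary lemmas. Floors of vectors are taken coordinatewise.

**Lemma 2.1 (counting).** *Let $X$ be a countable group with a left-invariant metric whose balls are finite. Let $K,K'\le X$ be subgroups identified with $\mathbb Z^k$, let $T\in GL_k(\mathbb R)$, and let $\sigma:X/K\to X/K'$ be a bijection. Suppose that $F:X\to X$ and points $g_\xi\in\xi$, $g'_\xi\in\sigma(\xi)$ satisfy*
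$$\sup_{\xi\in X/K,\ x\in K}d\big(F(g_\xi x),\,g'_\xi\lfloor Tx\rfloor\big)<\infty .$$
*Then $F$ satisfies (1) with $\kappa=|\det T|^{-1}$.*

*Proof.* The map $F_0(g_\xi x)=g'_\xi\lfloor Tx\rfloor$ has uniformly finite fibres. For large $R$ we have $F^{-1}(S)\triangle F_0^{-1}(S)\subset F_0^{-1}(\partial_RS)$, so it suffices to treat $F_0$. Since $\sigma$ is bijective, we may work in one coset at a time.

For finite $S\subset\mathbb Z^k$, the preimage is the set of lattice points in $U=T^{-1}(S+[0,1)^k)$, which has volume $|S|/|\det T|$. The count differs from the volume by at most the number of $x\in\mathbb Z^k$ such that $x+[0,1)^k$ meets both $U$ and its complement. Each such $x$ has $\lfloor Tx\rfloor\in\partial_RS$, for a fixed large $R$. ∎

**Lemma 2.2 (rounding).** *Each matrix in a bounded set of real $m\times m$ matrices of determinant $\pm1$ is, on $\mathbb Z^m$, at uniformly bounded distance from a bijection of $\mathbb Z^m$ fixing $0$.*

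*Proof.* By Gaussian elimination, each such matrix is a product of boundedly many signed permutation matrices and shears $x_i\mapsto x_i+\mu x_j$ with $\mu$ bounded. Replace each shear by $x_i\mapsto x_i+\lfloor\mu x_j\rfloor$. ∎

**Lemma 2.3.** *Let $K,K'$ be subgroups of a finitely generated group. For every $R$ there is $R'$ such that, whenever $|u|\le R$,*
$$K^{+R}\cap(uK')^{+R}\subset (K\cap uK'u^{-1})^{+R'}.$$

*Proof.* A point on the left is within $R$ of $K\cap uK'b$ for some $|b|\le2R$. Each of these finitely many sets is empty or a right coset of $K\cap uK'u^{-1}$. ∎

## 3. Lamplighters over patterns of cosets

Let $P$ be a finitely generated group and $\mathcal K=(K_i)_{i\in I}$ a finite family of subgroups. A **lamp of type $i$** is a left coset of $K_i$. Put $\mathcal X=\bigsqcup_iP/K_i$. Write $\mathrm{hd}$ for Hausdorff distance in $P$, and call two lamps **parallel** if their Hausdorff distance is finite.

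We call $\mathcal K$ **admissible** if the following hold.

* **(P1)** Each $K_i$ is free abelian of rank at most $k$, and $P$ has a central subgroup $\mathbb Z^D$, where $D=2^k+1$.
* **(P2)** If a lamp lies in a bounded neighbourhood of another lamp, the two are parallel.
* **(P3)** Some two of the $K_i$ intersect trivially.

A ball of given radius meets boundedly many lamps. After translating $\xi$ to contain $1$, we see that (P2) is uniform: $\xi\subset\eta^{+R}$ implies a bound on $\mathrm{hd}(\xi,\eta)$ depending only on $R$.

Fix distinct primes $p_i$ and define
$$L=\bigoplus_{i\in I}\ \bigoplus_{P/K_i}\mathbb Z/p_i,\qquad G(\mathcal K)=L\rtimes P .$$
Let $\delta_\xi\in L$ be the generator at $\xi$. The group $G(\mathcal K)$ is finitely generated, with edges from $(c,g)$ to $(c,gs)$ for generators $s$ of $P$, and from $(c,g)$ to $(c\pm\delta_{gK_i},g)$. The **leaves** $\{c\}\times P$ are isometric to $P$. Two facts are immediate.

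* **(G1)** If $d((c,g),(c',g'))\le R$, then $d(g,g')\le R$ and every lamp in $\mathrm{supp}(c-c')$ meets $B(g,R)$.
* **(G2)** If every lamp in $\mathrm{supp}(c-c')$ meets $B(g,R)$, then $d((c,g),(c',g))$ is bounded in terms of $R$.

Let $\mathcal K'=(K_i')_{i\in I}$ be a second admissible family in $P$, with the same $k$ and the same primes. Define $\mathcal X'$ and $L'$ accordingly. A quasi-isometry $\varphi:P\to P$ is **compatible** if there is a type-preserving bijection $\sigma:\mathcal X\to\mathcal X'$ with
$$\sup_\xi\mathrm{hd}(\varphi(\xi),\sigma(\xi))<\infty .$$

**Theorem 3.1.**

(a) *Every quasi-isometry $G(\mathcal K)\to G(\mathcal K')$ is at bounded distance from a map $(c,g)\mapsto(\alpha(c),\varphi(g))$, where $\alpha:L\to L'$ is a bijection and $\varphi$ is compatible.*

(b) *Every compatible $\varphi$ arises in this way.*

(c) *If $\varphi$ is $\kappa$-scaling, so is $(c,g)\mapsto(\alpha(c),\varphi(g))$.*

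We use the Hex theorem [Ga] in the following form. *If a box in $\mathbb Z^D$ is coloured with colours $1,\dots,D$, then for some $s$ a path of colour $s$, with steps of $\ell^\infty$-length at most $1$, joins the two faces perpendicular to the $s$-th axis.* The usual statement for cubes implies this one by truncating coordinates.

**Lemma 3.2.** *Suppose $\psi:\mathbb Z^D\to G(\mathcal K)$ is $R$-Lipschitz for the $\ell^\infty$ metric, and that for some function $h$,*
$$d(\psi(x),\psi(y))\le n\ \Longrightarrow\ \|x-y\|_\infty\le h(n).$$
*Then the image of $\psi$ lies in a neighbourhood of a leaf, of radius depending only on $R$ and $h$.*

*Proof.* Write $\psi(x)=(c_x,g_x)$. We claim that there is $M=M(R,h)$ such that, for every lamp $\xi$,
$$d(g_x,\xi)>MR\ \text{ and }\ d(g_y,\xi)>MR\quad\Longrightarrow\quad c_x(\xi)=c_y(\xi).\tag{2}$$

After permuting and reflecting coordinates, assume $y_D-x_D=\|y-x\|_\infty=m\ge1$. Choose an $\ell^\infty$-geodesic $\gamma(0)=x,\dots,\gamma(m)=y$. Its last coordinate increases by one at each step. Hence the map
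$$\{0,\dots,M\}^{D-1}\times\{0,\dots,m\}\to\mathbb Z^D,\qquad (w,j)\mapsto\gamma(j)+(w,0)$$
is $2$-bi-Lipschitz. Denote its composition with $\psi$ by $p\mapsto(c_p,g_p)$.

Identify $\xi$, by a left translation, with a lattice of rank at most $k$. Choose an integer $\ell=\ell(R)\geq1$ such that points of $\xi$ at distance at most $6R$ in $P$ have $\ell^\infty$-distance at most $\ell$. Tile $\xi$ by cubes of side $\ell$, and colour a point $n$ by $\lfloor n/\ell\rfloor\bmod2$. This uses at most $2^k=D-1$ colours. Two points of the same colour at distance at most $6R$ lie in the same cube.

Now colour the box. Give $p$ colour $D$ if $d(g_p,\xi)>2R$. Otherwise choose $\pi(p)\in\xi$ within $2R$ of $g_p$, and give $p$ the colour of $\pi(p)$.

Along a path of one colour less than $D$, the point $\pi(p)$ stays in one cube. So $g_p$ stays in a bounded set, and by (G1), $c_p$ changes only at lamps meeting a bounded set. By (G2) and the hypothesis on $\psi$, the diameter of the path is bounded in terms of $R$ and $h$, independently of $M$. Take $M$ larger than this bound.

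The Hex theorem now gives a path of colour $D$ from the face $j=0$ to the face $j=m$. By (G1), $c_p(\xi)$ is constant along it. The images of its endpoints are within $MR$ of $\psi(x)$ and $\psi(y)$, so (G1) gives (2).

Let $c(\xi)$ be the common value in (2), or $0$ if no $x$ has $d(g_x,\xi)>MR$. For every $x$, the difference $c-c_x$ is supported on lamps meeting $B(g_x,MR)$. Thus $c\in L$, and (G2) finishes the proof. ∎

The leaf in Lemma 3.2 is unique. If the image were near two leaves $c\ne c'$, then by (G1) it would be near $\{c\}\times\eta$ for a lamp $\eta\in\mathrm{supp}(c-c')$. This would give a Lipschitz map $\mathbb Z^D\to\mathbb Z^k$ with uniformly finite fibres, which is impossible by growth.

**Proof of Theorem 3.1.** For (b), take $\alpha(c)=c\circ\sigma^{-1}$. By (G2), the resulting map is Lipschitz. So is the map built from $\sigma^{-1}$ and a quasi-inverse of $\varphi$, and the two are quasi-inverse.

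For (c), sum (1) over the leaves.

For (a), let $\Phi$ be a quasi-isometry with quasi-inverse $\bar\Phi$. Below, "uniformly" means independently of the configurations, points and lamps involved.

*Step 1: leaves.* For each $(c,g)$, Lemma 3.2 applies uniformly to $x\mapsto\Phi(c,gx)$, $x\in\mathbb Z^D$. Since $\mathbb Z^D$ is central, changing $g$ moves this map a finite distance. So the leaf obtained depends only on $c$, and $\Phi(c,g)$ is uniformly close to a point $(\alpha(c),\varphi_c(g))$.

The same holds for $\bar\Phi$, with maps $\bar\alpha$ and $\bar\varphi_{c'}$. Uniqueness of the leaf gives $\bar\alpha=\alpha^{-1}$. Hence the $\varphi_c$ are uniform quasi-isometries, with quasi-inverses $\bar\varphi_{\alpha(c)}$.

*Step 2: single lamps.* Put $\Delta(c,\xi)=\alpha(c+\delta_\xi)-\alpha(c)\ne0$, and let $\eta\in\mathrm{supp}\,\Delta(c,\xi)$. For $g\in\xi$, the points $(c,g)$ and $(c+\delta_\xi,g)$ are adjacent. By (G1), $\varphi_c$ and $\varphi_{c+\delta_\xi}$ are uniformly close on $\xi$, and $\varphi_c(\xi)$ lies in a uniform neighbourhood of $\eta$.

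The same argument for $\bar\Phi$ puts $\bar\varphi_{\alpha(c)}(\eta)$ in a uniform neighbourhood of some lamp $\xi_1$. Then $\xi$ lies in a uniform neighbourhood of $\xi_1$, so $\mathrm{hd}(\xi,\xi_1)$ is uniformly bounded by (P2). It follows that $\eta$ lies in a uniform neighbourhood of $\varphi_c(\xi)$. Thus, for some $R_1$,
$$\mathrm{hd}(\eta,\varphi_c(\xi))\le R_1,\qquad \mathrm{hd}(\eta,\varphi_{c+\delta_\xi}(\xi))\le R_1.\tag{3}$$

*Step 3: independence of $c$.* Choose $R_2$ such that $\mathrm{hd}(\xi,\xi')>R_2$ implies $\mathrm{hd}(\varphi_c(\xi),\varphi_c(\xi'))>2R_1$ for all $c$. For such $\xi,\xi'$, consider the identity
$$\Delta(c,\xi)-\Delta(c+\delta_{\xi'},\xi)=\Delta(c,\xi')-\Delta(c+\delta_\xi,\xi').$$
Its four terms correspond to the sides of a square in $L$. Each term on the left shares a corner with each term on the right. Applying (3) at that corner shows that their supports are disjoint. So both sides vanish.

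Therefore $\Delta(c,\xi)=\Delta(c_0,\xi)$, where $c_0$ is the restriction of $c$ to the lamps within Hausdorff distance $R_2$ of $\xi$. By (G2), $\varphi_{c_0}$ is uniformly close to $\varphi:=\varphi_0$ on $\xi$. So there is $R_3$ with
$$\mathrm{hd}(\eta,\varphi(\xi))\le R_3\quad\text{for all }c,\ \xi\text{ and }\eta\in\mathrm{supp}\,\Delta(c,\xi).\tag{4}$$

By (3) and (4), $\mathrm{hd}(\varphi_c(\xi),\varphi(\xi))$ is uniformly bounded. If $\bar\varphi$ is a quasi-inverse of $\varphi$, then $\bar\varphi\varphi_c(g)$ is uniformly close to $gK_i$ for every $i$. By (P3) and Lemma 2.3, it is uniformly close to $g$. Hence $\varphi_c$ is uniformly close to $\varphi$.

*Step 4: the bijection.* Let $S$ be a finite set of lamps of type $i$. Let $S'$ be the finite set of lamps in $\mathcal X'$ within Hausdorff distance $R_3$ of some $\varphi(\xi)$ with $\xi\in S$. Write $L_S$ and $L'_{S'}$ for the subgroups supported on these sets.

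By (4), $\alpha^{-1}(L'_{S'})$ is a union of cosets of $L_S$. So $p_i^{|S|}$ divides $|L'_{S'}|$. The primes are distinct, so $S'$ contains at least $|S|$ lamps of type $i$.

Hall's marriage theorem gives a type-preserving injection $\mathcal X\to\mathcal X'$ sending each $\xi$ uniformly close to $\varphi(\xi)$. By symmetry there is a corresponding injection for $\bar\varphi$. The Cantor–Bernstein construction combines them into the required bijection $\sigma$. ∎

## 4. From linear systems to groups

A **system** over a finitely generated amenable group $H$ consists of:

* an $H$-set $V$ of variables, with finitely many orbits and a distinguished $H$-fixed variable $y$;
* finitely many equations $e=(A_e,B_e,d_e)$, where $A_e,B_e\subset V$ are finite and $d_e$ is a positive integer;
* $H$-invariant subsets $V_1,\dots,V_J\subset V$ and integers $r_1,\dots,r_J\ge2$.

A **solution** is a *bounded* function $t:V\to\mathbb R$ such that
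$$\sum_{v\in A_e}t(hv)-\sum_{v\in B_e}t(hv)=\log d_e\quad\text{for all }e\text{ and }h\in H,$$
and $t(V_j)\subset\mathbb Z\log r_j$ for all $j$.

**Theorem 4.1.** *For every system there are finitely generated groups $G,G'$, each with a metabelian normal subgroup with quotient $H\times\mathbb Z^J$, such that every quasi-isometry $G\to G'$ is scaling and*
$$\mathrm{Sc}(G,G')=\{e^{-t(y)}: t\text{ is a solution}\}.$$

### 4.1. The construction

We first normalize the system. Adjoin three $H$-fixed variables $o_1,o_2,o_3$, with equations saying that each is the sum of the other two. These force all three to vanish. In each original equation, cancel the variables common to $A_e$ and $B_e$, then add $o_1$ to $A_e$ and $o_2$ to $B_e$. Add $o_3$ to every $V_j$. Now there is at least one equation, and $A_e,B_e$ are always disjoint and non-empty.

Let $Q=H\times\mathbb Z^J$, where $\mathbb Z^J=\langle s_1,\dots,s_J\rangle$ acts trivially on $V$. We introduce the following objects.

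* For each $e$, take a free $Q$-orbit $Qm_e$. Put $V^+=V\sqcup\bigsqcup_eQm_e$, and let $V^\circ=\{v^\circ:v\in V^+\}$ be a copy of this $Q$-set.
* Let $\mathbb Z[1/r_j]a_j$ be the $Q$-module on which $s_j$ multiplies by $r_j$, while $H$ and the other $s_i$ act trivially.
* Let $z$ be a $Q$-fixed symbol.

Fix orbit representatives in $V^+$. The **basic pairs** are:

* $(v,v^\circ)$, for each representative $v$;
* $(v,a_j)$, for each $j$ and each representative $v\in V_j$;
* $(y,z)$.

A **root** is any of the elements $v$, $u$, $v+u$ coming from a basic pair $(v,u)$, except $z$ itself. For each root $\rho$, take two new orbits $Qw^1_\rho$ and $Qw^2_\rho$, each with stabilizer $\mathbb Z^J$. Let $W$ be the disjoint union of these orbits with $V^+$ and $V^\circ$. Let $\bar W=\{\bar w:w\in W\}$ be a copy of $W$.

Consider the following subgroups of the module $N$ defined below:

* the subgroup $\langle z\rangle$;
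* the **root subgroups** $K^i_\rho=\langle\rho,w_\rho^i\rangle$, for $i=1,2$;
* the **equation subgroups** $K_e^A=\langle A_e,m_e\rangle$ and $K_e^B=\langle B_e,m_e\rangle$.

They form the family $\mathcal K$. The family $\mathcal K'$ is the same, except that $K^A_e$ is replaced by its index-$d_e$ subgroup $\langle A_e,d_em_e\rangle$. Let $k$ be the largest rank of these subgroups and put $D=2^k+1$. Define
$$N=\mathbb Zz\oplus\mathbb Z^D\oplus\bigoplus_j\mathbb Z[1/r_j]a_j\oplus\bigoplus_{w\in W}(\mathbb Zw\oplus\mathbb Z\bar w),\qquad P=N\rtimes Q,$$
where $Q$ acts trivially on $\mathbb Z^D$. Since $N$ is a finitely generated $Q$-module, $P$ is finitely generated. Set $G=G(\mathcal K)$ and $G'=G(\mathcal K')$. These groups are amenable and have the stated algebraic structure.

Write $K_{\mathbb R}$ for the span of $K$ in $N_{\mathbb R}=N\otimes\mathbb R$. A lamp has the form $(n,q)K=(n+qK)\times\{q\}$. We call $(qK)_{\mathbb R}$ its **direction**.

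**Lemma 4.2.** *Both families are admissible. Two lamps of the same equation type are parallel if and only if they have the same $Q$-coordinate.*

*Proof.* The lamp $(n,q)K$ is at finite Hausdorff distance from the conjugate subgroup $qK$. By Lemma 2.3, one lamp lies in a bounded neighbourhood of another exactly when its direction is contained in the other's.

Such a containment forces the two types to agree, for the following reasons.

* The vector $z$ lies only in the direction of type $\langle z\rangle$.
* A translate of $w^i_\rho$ lies only in directions of type $K^i_\rho$.
* Only directions of types $K_e^A$ and $K_e^B$ contain both an element of $V$ and a translate of $m_e$. That translate determines the $Q$-coordinate, and $A_e,B_e$ are disjoint and non-empty.

Directions of the same type have the same dimension, so (P2) follows, as does the last assertion. Properties (P1) and (P3) are clear. ∎

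By Theorem 3.1 and uniqueness of scaling factors, Theorem 4.1 follows from the next two propositions.

### 4.2. A compatible map gives a solution

**Proposition 4.3.** *Every compatible $\varphi:P\to P$ is $e^{-t(y)}$-scaling for some solution $t$.*

*Proof.* After a left translation, assume $\varphi(1)=1$. For $g\in P$, put $\varphi^g(x)=\varphi(g)^{-1}\varphi(gx)$. These maps fix $1$ and are compatible with the same constants as $\varphi$. In Steps 1–3, $\psi$ is any $\varphi^g$, and all bounds and finite sets are independent of $g$.

For families of vectors in $N_{\mathbb R}$, write $a\approx b$ if $a-b$ stays in a bounded subset of a finite-dimensional subspace. A finitely generated subgroup of $N$ is discrete in its span. So if $a-b$ also stays in such a subgroup, it takes finitely many values.

*Step 1: restriction to $N$.* Let $K$ be an equation subgroup. The lamps $(n+K)\times\{1\}$, $n\in N$, are mutually parallel. So are the lamps matched with them by $\psi$, which therefore have a common $Q$-coordinate by Lemma 4.2. Since $\psi(1)=1$, the $Q$-coordinate of $\psi(n,1)$ stays in a fixed finite set.

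Let $f_\psi(n)$ be the $N$-coordinate of $\psi(n,1)$. Then $\psi(n,1)$ is uniformly close to $(f_\psi(n),1)$. Thus $f_\psi$ has uniformly finite fibres, and for each $x\in N$ the increments $f_\psi(n+x)-f_\psi(n)$ lie in a fixed finite set. When $x$ ranges over a finitely generated subgroup, these increments therefore stay in a fixed finitely generated subgroup.

*Step 2: lines.* Let $\rho$ be a root or $z$. We claim that there is $q_\rho$ in a fixed finite subset of $Q$ such that all the vectors
$$f_\psi(n+i\rho)-f_\psi(n)\qquad(n\in N,\ i\in\mathbb Z)$$
are uniformly close to the line $\mathbb Rq_\rho\rho$.

If $\rho$ is a root, then $\psi((n,1)\langle\rho\rangle)$ lies uniformly near a coset of $K^1_\rho$ and near a coset of $K^2_\rho$. We have $K^1_\rho\cap qK^2_\rho\subset\langle\rho\rangle$ for every $q$. By Lemma 2.3, the image lies uniformly near a coset $g'\langle\rho\rangle$, with $g'$ uniformly close to $\psi(n,1)$. For $\rho=z$ this holds directly by compatibility.

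Taking $N$-coordinates proves the claim, with $q_\rho$ possibly depending on $n$. For fixed $n,n'$, the sequences $f_\psi(n+i\rho)$ and $f_\psi(n'+i\rho)$ are unbounded and have bounded difference. So the line does not depend on $n$.

*Step 3: three lines.* Let $(v,u)$ be a basic pair. Let $\ell_1,\ell_2,\ell_3$ be the lines that Step 2 assigns to $v,u,v+u$. They are distinct, because $v$ and $u$ lie in different $Q$-invariant summands. Put
$$F(i,j)=f_\psi(n+iv+ju)-f_\psi(n).$$
The vector $F(i,j)-F(i,0)-F(0,j)$ is close to both $\ell_1$ and $\ell_2$, so it is $\approx0$. Consequently
$$F(i+j,0)-F(i,0)-F(j,0)\approx\big(F(i+j,j)-F(i,0)\big)-F(j,j).$$
The left side is close to $\ell_1$ and the right side is close to $\ell_3$, so both are $\approx0$.

A function on $\mathbb Z$ with bounded additive defect is within that bound of a linear function. Hence $F(i,0)\approx ib_1$ for some $b_1\in\ell_1$. Likewise $F(0,j)\approx jb_2$ for some $b_2\in\ell_2$, and $b_1+b_2\in\ell_3$. As in Step 2, these vectors do not depend on $n$.

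Write $b_1+b_2=\lambda q(v+u)$ with $q=q_{v+u}$, and project to the two summands. This gives
$$f_\psi(n+iv+ju)-f_\psi(n)\approx\lambda\,q(iv+ju).\tag{5}$$
Taking $(i,j)=(1,0)$ bounds $|\lambda|$ above. By (5), the points $f_\psi(iv)$ for $0\le i\le m$ take $O(|\lambda|m+1)$ values. The fibres are uniformly finite, so $|\lambda|$ is bounded away from $0$. Thus $C^{-1}\le|\lambda|\le C$, with $C$ independent of $\psi$.

*Step 4: the function $t$.* Let $f=f_\varphi$. Fix $q\in Q$, let $\psi=\varphi^{(0,q)}$, and write $\varphi(0,q)=(n_0,q_0)$. The $N$-coordinate of $\varphi(qn,q)$ is $n_0+q_0f_\psi(n)$. The distance from $(qn,q)$ to $(qn,1)$ does not depend on $n$. So $f(qn)-q_0f_\psi(n)$ takes finitely many values.

By (5), for each basic pair $(v,u)$ and each fixed $q$, there are $q'\in Q$ and $\lambda$ with
$$f(n+q(iv+ju))-f(n)\approx\lambda\,q'(iv+ju),\qquad C^{-1}\le|\lambda|\le C.\tag{6}$$
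The error may depend on $q$, but $C$ does not.

Write $Tx=\lim_{i\to\infty}f(ix)/i$ whenever the limit exists. By (6), every $v\in V^+$ satisfies
$$Tv=\pm e^{t(v)}v'\quad\text{for some }v'\in Qv .$$
This defines a bounded function $t:V^+\to\mathbb R$.

*Step 5: the equations.* Fix $e$ and $h\in H$, and put $K=hK_e^A$. The lamps $(n+K)\times\{h\}$ form a full parallelism class. The bijection $\sigma$ and its inverse preserve parallelism and types. By Lemma 4.2, $\sigma$ induces a bijection
$$\sigma:N/K\to N/K',\qquad K'=q'\langle A_e,d_em_e\rangle$$
for some $q'$. Moreover $f(n)\in\sigma(n+K)+E$ for a fixed finite set $E\subset N$.

Applying (6) along each basis vector of $K$ shows that $T$ extends linearly to $K_{\mathbb R}$, and that
$$f(n+x)-f(n)\approx Tx\qquad(n\in N,\ x\in K).$$
Hence $T(K_{\mathbb R})\subset K'_{\mathbb R}$. Since $f$ has uniformly finite fibres, comparing growth shows that $T$ is injective on $K_{\mathbb R}$.

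So $T$ sends the elements of $hA_e\cup\{hm_e\}$ to multiples of distinct elements of $q'A_e\cup\{q'm_e\}$. The absolute value of its determinant, in bases of $K$ and $K'$, is
$$J_A=d_e^{-1}\exp\Big(t(hm_e)+\sum_{v\in A_e}t(hv)\Big).$$
Give $N$ the metric induced from $P$. By Lemma 2.1, $f:N\to N$ satisfies (1) with $\kappa=1/J_A$. The same argument for $K_e^B$ gives (1) with $\kappa=1/J_B$, where
$$J_B=\exp\Big(t(hm_e)+\sum_{v\in B_e}t(hv)\Big).$$
The abelian group $N$ has finite subsets $S_m$ with $|\partial_RS_m|/|S_m|\to0$ for every $R$. Hence $J_A=J_B$, which is the required equation. In particular $t(o_3)=0$.

*Step 6: integrality.* Let $v\in V_j$, and write $v=hv_0$ with $h\in H$ and $v_0$ a representative. Apply (6) to the pair $(v_0,a_j)$ with $q=h$. Since $ha_j=a_j$, we get
$$Ta_j\in\pm e^{t(v)}r_j^{\mathbb Z}\,a_j .$$
The left side does not depend on $v$. So $t(v)\equiv t(o_3)=0\pmod{\log r_j}$, and $t|_V$ is a solution.

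*Step 7: the scaling factor.* Apply (5) to the pair $(y,z)$ and to $\psi=\varphi^g$. It shows that $\varphi(gz^i)$ is close to $\varphi(g)z^{\lfloor\lambda_gi\rfloor}$, uniformly in $g$ and $i$. Since $z$ is central, $d(gz^i,g'z^i)$ is independent of $i$. So $\lambda_g=\lambda$ is independent of $g$, and $|\lambda|=e^{t(y)}$.

The map $\sigma$ permutes $P/\langle z\rangle$, and $\varphi(g)$ is uniformly close to a point of $\sigma(g\langle z\rangle)$. Using centrality once more, Lemma 2.1 applies with $X=P$ and $K=K'=\langle z\rangle$. Thus $\varphi$ is $e^{-t(y)}$-scaling. ∎

### 4.3. A solution gives a compatible map

**Proposition 4.4.** *For every solution $t$ there is a compatible $e^{-t(y)}$-scaling quasi-isometry of $P$.*

*Proof.* Put $\chi=e^{t(y)}$. Extend $t$ to $V^+$ and $V^\circ$ by
$$t(qm_e)=t(y)-\sum_{v\in B_e}t(qv),\qquad t(v^\circ)=t(v).$$
For a root $\rho$, put
$$\tau_\rho(q)=\begin{cases}t(q\rho)&\text{if }\rho\in V^+\cup V^\circ,\\ 0&\text{if }\rho=a_j,\\ t(qv)&\text{if }\rho=v+u\text{ for a basic pair }(v,u).\end{cases}$$
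This function is constant on cosets of $\mathbb Z^J$, so we may set $t(qw^i_\rho)=t(y)-\tau_\rho(q)$. Now $t$ is a bounded function on $W$.

*The linear map.* Define $T:N_{\mathbb R}\to N_{\mathbb R}$ by
$$Tz=\chi z,\qquad Tw=e^{t(w)}w,\qquad T\bar w=e^{-t(w)}\bar w\quad(w\in W),$$
and as the identity on the other summands.

For each type $i$ we define a bijection $q\mapsto q^*$ of $Q$. For the root subgroups with $\rho=v+a_j$, put
$$q^*=qs_j^{-l(q)},\qquad l(q)=t(qv)/\log r_j\in\mathbb Z.$$
This is a bijection because $l$ is constant on cosets of $\mathbb Z^J$. For all other types put $q^*=q$. In every case $q^{-1}q^*$ takes finitely many values.

We claim that
$$T(qK_i)_{\mathbb R}=(q^*K'_i)_{\mathbb R},\quad\text{with determinant }\pm\chi\text{ in bases of }qK_i\text{ and }q^*K_i'.\tag{7}$$
For root subgroups, this follows from $T(q\rho)=e^{\tau_\rho(q)}q^*\rho$ and the fact that $\mathbb Z^J$ fixes $w_\rho^1,w_\rho^2$. For $K_e^B$, it follows from the definition of $t(qm_e)$. For $K_e^A$, it follows from that definition and the equation $e$. For $\langle z\rangle$ it is clear.

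*Rounding the linear map.* Define $f:N\to N$ summand by summand. Put $f(iz)=\lfloor\chi i\rfloor z$. On each plane $\mathbb Zw\oplus\mathbb Z\bar w$, use a bijection that fixes $0$ and is uniformly close to $T$, given by Lemma 2.2. On the other summands use the identity. Set
$$\varphi(n,q)=(f(n),q).$$

The conjugates $f_q=q^{-1}fq$ and $T_q=q^{-1}Tq$ have the same form as $f$ and $T$, with the same bounds. For fixed $x\in N$, the increments $f_q(n+x)-f_q(n)$ therefore lie in a finite set independent of $n$ and $q$. Also, $\varphi$ commutes with right multiplication by $Q$. So $\varphi$ is Lipschitz. Using the inverse bijections on the planes, and $iz\mapsto\lfloor i/\chi\rfloor z$, gives a Lipschitz quasi-inverse. By Lemma 2.1, applied to the cosets of $\langle z\rangle$, the map $\varphi$ is $\chi^{-1}$-scaling.

*Matching the lamps.* Fix a type $i$ and $q\in Q$. Put $K=K_i$ and $K''=q^{-1}q^*K_i'$. Only finitely many pairs $(K,K'')$ occur. Choose one subgroup $M\le N$ containing all of them, generated by $z$, by elements $r_j^{-b}a_j$, and by a non-empty finite collection of the planes.

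The map $f_q$ induces a bijection of $N/M$. For $x\in M$, the vector $f_q(n+x)-f_q(n)$ lies in $M$ and is uniformly close to $T_qx$. On $M_{\mathbb R}$, the map $T_q$ has determinant $\chi$.

Write $M/K\cong\mathbb Z^m\times F$ and $M/K''\cong\mathbb Z^m\times F''$, with $F,F''$ finite and $m\ge1$. By (7), $T_q$ induces a linear map of the quotient vector spaces with determinant $\pm|F|/|F''|$. Enumerate $F$ as $\{0,\dots,|F|-1\}$, and identify the set $\mathbb Z^m\times F$ with $\mathbb Z^m$ by
$$(x_1,\dots,x_m,a)\mapsto(|F|x_1+a,x_2,\dots,x_m).$$
Do the same for $F''$. In these rescaled coordinates the induced linear map has determinant $\pm1$, and it stays in a bounded set as $q$ varies. Lemma 2.2 gives a bijection $\beta_q:M/K\to M/K''$ uniformly close to it.

Choose coset representatives $n$ for $N/M$, and define a bijection $\sigma_q:N/K\to N/K''$ by
$$\sigma_q(n+x+K)=f_q(n)+\beta_q(x+K)\qquad(x\in M).$$
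Both $f_q(n+x+K)$ and $\sigma_q(n+x+K)$ lie in $f_q(n)+M$. Both are at uniformly bounded Euclidean Hausdorff distance from $f_q(n)+T_qx+K''_{\mathbb R}$. So they are at uniformly bounded Hausdorff distance from each other in $P$.

Finally, for $\xi\in N/K$, send the lamp $(q\xi)\times\{q\}$ to the lamp $(q\sigma_q(\xi))\times\{q^*\}$. This is a bijection $P/K_i\to P/K'_i$. Left translation by $(0,q)^{-1}$, together with the finiteness of $\{q^{-1}q^*\}$, shows that it sends each lamp uniformly close to its image under $\varphi$. ∎

This proves Theorem 4.1.

## 5. A system attached to a compact set

In this section we identify variables with their values in a solution.

**Proposition 5.1.** *Let $C\subset[0,1]$ be non-empty and compact, and let $r>1$ be a power of $3$. There is a system with all $d_e=1$, over a finitely generated solvable group of derived length at most $3$, with fixed variables $y$ and $k_\infty$, such that:*

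(a) *For each $\alpha\in C$ there is a solution with $y=\alpha\log r$ and $k_\infty=\log r$.*

(b) *For every solution there are $\alpha_1,\dots,\alpha_m\in C$ and $q_1,\dots,q_m\in\mathbb Q$, with $m\geq 0$, such that*
$$\frac{k_\infty}{\log r}=\sum_iq_i,\qquad \frac y{\log r}=\sum_iq_i\alpha_i\ \in\ \mathbb Z+\sum_i\mathbb Z\alpha_i .$$

### 5.1. The subshift

Let $\Omega\subset\{0,1\}^{\mathbb Z}$ be the closure of the set of sequences
$$\omega_{\alpha,s}(x)=\lfloor\alpha(x+1)+s\rfloor-\lfloor\alpha x+s\rfloor\qquad(\alpha\in C,\ s\in[0,1]).$$
It is compact and shift-invariant.

**Lemma 5.2.** *For every $\omega\in\Omega$ there are $\alpha\in C$ and $s\in\mathbb R$ such that, for all large $x$,*
$$\omega(x)=\alpha+\eta(\alpha x+s)-\eta(\alpha(x+1)+s).$$
*Here $\eta$ is the fractional part, taken either always in $[0,1)$ or always in $(0,1]$.*

*Proof.* Write $\omega=\lim\omega_{\alpha_n,s_n}$. Pass to a subsequence such that $\alpha_n\to\alpha$, $s_n\to s$, and $\lfloor\alpha_nx+s_n\rfloor$ converges for each $x$.

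The limit is $\lfloor\alpha x+s\rfloor$ when $\alpha x+s\notin\mathbb Z$. When $\alpha x+s\in\mathbb Z$, it is $\alpha x+s$ or $\alpha x+s-1$, according as $(\alpha_n-\alpha)x+s_n-s$ is eventually non-negative or eventually negative. An affine function changes sign at most once, so the same alternative holds for all large such $x$. ∎

Put $\Omega_x=\{\omega:\omega(x)=1\}$ for $x\in\mathbb Z$, and put $\Omega_\infty=\Omega$.

### 5.2. The group and the system

Let $\zeta=e^{i\pi/3}$. Let $E$ be the additive group of locally constant functions $\Omega\to\mathbb Z[\zeta]$. Let $U$ be the multiplicative group generated by the constant $\zeta$ and the functions $\zeta^{\mathbf 1_{\Omega_x}}$, $x\in\mathbb Z$. Define
$$\Theta=E\rtimes U,\qquad H=\Theta\rtimes\mathbb Z,$$
where $\mathbb Z$ acts by the shift taking $\mathbf 1_{\Omega_x}$ to $\mathbf 1_{\Omega_{x+1}}$.

Since $\zeta-1=\zeta^2$, we have $\mathbf 1_{\Omega_x}=\zeta^{-2}(\zeta^{\mathbf 1_{\Omega_x}}-1)$. The additive span of $U$ is thus a ring containing $\zeta$ and every $\mathbf 1_{\Omega_x}$, so it equals $E$. Hence $H$ is generated by $1\in E$, by $\zeta$ and $\zeta^{\mathbf 1_{\Omega_0}}$ in $U$, and by the shift. It is solvable of derived length at most $3$.

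View each $\theta\in\Theta$ as a function $\Omega\to\mathbb Z[\zeta]\rtimes\langle\zeta\rangle$, so that it can be restricted to subsets of $\Omega$. The variables, with $\theta$ ranging over $\Theta$, are:

* $y$ and $b_\theta$;
* $b'_{x,\theta|\Omega_x}$, $b''_{x,\theta|\Omega_x^c}$ and $c_x$, for $x\in\mathbb Z$;
* $k_x$ and $l_{x,\theta}$, for $x\in\mathbb Z\cup\{\infty\}$.

The variables $b'$ and $b''$ depend only on $x$ and the indicated restriction of $\theta$. The group $\Theta$ acts on indices by left multiplication on $\theta$. The shift acts on both $\theta$ and $x$, fixing $\infty$. There are finitely many $H$-orbits of variables.

Put $e_x=(\mathbf 1_{\Omega_x},1)\in\Theta$. The equations are
$$b_\theta=b'_{x,\theta|\Omega_x}+b''_{x,\theta|\Omega_x^c}\qquad(x\in\mathbb Z),\tag{8}$$
$$b_{\theta e_x}=b_\theta+k_x+l_{x,\theta}\qquad(x\in\mathbb Z\cup\{\infty\}),\tag{9}$$
$$k_x+c_x=y+c_{x+1}\qquad(x\in\mathbb Z).\tag{10}$$
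They form four $H$-orbits. The integrality conditions are
$$k_x\in\mathbb Z\log r,\qquad l_{x,\theta}\in\mathbb Z\log2 .$$

### 5.3. Proof of Proposition 5.1(a)

Let $\omega=\omega_{\alpha,0}$. Fix an additive map $\ell:\mathbb Z[\zeta]\to\mathbb Z$ with $\ell(1)=1$. For $\theta=(f,\varepsilon)\in E\rtimes U$, put $\pi(\theta)=\ell(\varepsilon(\omega)^{-1}f(\omega))$. Then
$$\pi(\theta e_x)=\pi(\theta)+\mathbf 1_{\Omega_x}(\omega).$$

Let $b_\theta\in[0,\log2)$ be the residue of $\pi(\theta)\log r$ modulo $\log2$. It depends only on $\theta(\omega)$. So (8) holds with $(b',b'')=(b_\theta,0)$ if $\omega\in\Omega_x$, and with $(b',b'')=(0,b_\theta)$ otherwise.

Put $k_x=\mathbf 1_{\Omega_x}(\omega)\log r$. Then (9) defines bounded values $l_{x,\theta}\in\mathbb Z\log2$. Finally, (10) holds with $y=\alpha\log r$ and $c_x=(\lfloor\alpha x\rfloor-\alpha x)\log r$. All values are bounded, and $k_\infty=\log r$. ∎

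### 5.4. Proof of Proposition 5.1(b)

Fix a solution. Define a bounded function $b:E\to\mathbb R$ by $b(f)=b_{(f,1)}-b_{(0,1)}$.

*Step 1: a finitely additive measure.* By (8),
$$b(f)=b(f\mathbf 1_{\Omega_x})+b(f\mathbf 1_{\Omega_x^c})\qquad(f\in E,\ x\in\mathbb Z).$$
Iterating gives $b(f)=\sum_Bb(f\mathbf 1_B)$, where $B$ runs over the cylinders on any fixed finite set of coordinates. So $b$ is additive on functions with disjoint supports.

Let $\mathbb T=\mathbb R/\mathbb Z\log2$. For clopen $B\subset\Omega$, let $\beta(B)\in\mathbb T$ be the class of $b(\mathbf 1_B)$. Then $\beta$ is finitely additive. Equation (9) with $\theta=1$ gives $\beta(\Omega_x)=k_x$ in $\mathbb T$, for all $x\in\mathbb Z\cup\{\infty\}$.

For $j\in\mathbb Z$, equation (9) with $x=\infty$ and $\theta=(j\mathbf 1_B,1)$ gives
$$b((j+1)\mathbf 1_B)-b(j\mathbf 1_B)=k_\infty-b(\mathbf 1_{B^c})=\beta(B)\quad\text{in }\mathbb T.$$
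Hence $b(j\mathbf 1_B)=j\beta(B)$ in $\mathbb T$.

*Step 2: boundedness forces finite support.* Let $B_1,\dots,B_n$ be disjoint clopen sets with $\beta(B_i)\ne0$. Choose integers $j_i$ such that $j_i\beta(B_i)$ is at distance at least $\frac14\log2$ from $0$. Then $|b(j_i\mathbf 1_{B_i})|\ge\frac14\log2$. At least half of these real numbers have the same sign. Adding the corresponding functions gives
$$\sup|b|\ge\tfrac n8\log2 .$$
So $n$ is bounded.

Consider the points of $\Omega$ all of whose neighbourhoods contain a clopen set of non-zero measure. By the bound on $n$ there are finitely many, say $\omega_1,\dots,\omega_m$. By compactness, $\beta$ vanishes on every clopen set that avoids them. Thus
$$\beta(B)=\sum_i\beta_i\mathbf 1_B(\omega_i)\qquad\text{for some }\beta_i\in\mathbb T.$$

The class of $\log r$ has infinite order in $\mathbb T$, and $\mathbb Q$ is divisible. So there is an abstract homomorphism $\nu:\mathbb T\to\mathbb Q$ with $\nu(\log r)=1$. Put $q_i=\nu(\beta_i)$. Since $k_x\in\mathbb Z\log r$, applying $\nu$ gives
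$$\frac{k_\infty}{\log r}=\sum_iq_i,\qquad \frac{k_x}{\log r}=\sum_iq_i\omega_i(x)\in\mathbb Z\quad(x\in\mathbb Z).\tag{11}$$

Let $\alpha_i,s_i,\eta_i$ be the data that Lemma 5.2 assigns to $\omega_i$. Average (10) over $0\le x<n$ and let $n\to\infty$. The $c_x$ are bounded, so
$$\mu:=\frac y{\log r}=\sum_iq_i\alpha_i .$$

*Step 3: removing denominators.* Fix a large $x$ such that $\alpha_ix+s_i\notin\mathbb Z$ for every irrational $\alpha_i$. Sum (11) over $x,\dots,x+n-1$. By Lemma 5.2, for every $n\ge0$,
$$\mu n+\sum_iq_i\big(\eta_i(\alpha_ix+s_i)-\eta_i(\alpha_ix+s_i+\alpha_in)\big)\in\mathbb Z .$$

Suppose that $\alpha_in\to0\pmod1$ for all $i$, along some sequence of values of $n$. Then every term of the sum tends to $0$. For irrational $\alpha_i$ this follows from continuity of $\eta_i$ at $\alpha_ix+s_i$. For rational $\alpha_i$ it holds because $\alpha_in$ is eventually an integer. So $\mu n\to0\pmod 1$.

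The closure of $\{n(\alpha_1,\dots,\alpha_m,\mu):n\ge0\}$ in $(\mathbb R/\mathbb Z)^{m+1}$ is a compact subgroup. We have just shown that it projects injectively to the first $m$ coordinates. It is therefore the graph of a continuous character of a closed subgroup of $(\mathbb R/\mathbb Z)^m$. This character extends to the whole torus, so $\mu\in\mathbb Z+\sum_i\mathbb Z\alpha_i$. ∎

## 6. Proof of Theorem 1

The converse was proved in Section 2. For the existence statement we may assume $\kappa\le1$, since exchanging $G$ and $G'$ inverts scaling factors. Choose a power $r>1$ of $3$ such that:

1. $r\ge1/\kappa$;
2. $\Gamma$ is trivial or meets $(1,r]$;
3. either $r\in\Gamma$, or no positive power of $r$ lies in $\Gamma$.

This is possible. If $\Gamma$ contains a power of $3$ greater than $1$, take a large such power. Otherwise take any large power of $3$.

Put $\Lambda=\log_r\Gamma$. By condition 3, either $\mathbb Z\subset\Lambda$ or $\mathbb Z\cap\mathbb Q\Lambda=\{0\}$, where $\mathbb Q\Lambda$ is the rational span of $\Lambda$.

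*A compact generating set.* We claim that $\Lambda$ is generated by a non-empty compact set $C\subset[0,1]$. If $\Lambda$ is trivial or cyclic, this follows from condition 2. Otherwise $\Lambda$ is dense. Write $\Lambda=\bigcup_{n\ge1}C_n$ with $C_n$ compact, and choose $\lambda_n\in\Lambda\cap(0,1/n)$. The set
$$C=\{0\}\cup\bigcup_n\Big(\{\lambda_n\}\cup\big((C_n+\mathbb Z\lambda_n)\cap[0,\lambda_n]\big)\Big)$$
generates $\Lambda$. It is compact, because its $n$-th piece is compact and lies in $[0,1/n]$.

*The first system.* Apply Proposition 5.1 to $C$, and call the distinguished variable $y_1$. The solutions form an additive group, so by (a), $y_1/\log r$ takes every value in $\Lambda$. By (b), every value lies in $\mathbb Q\Lambda\cap(\mathbb Z+\Lambda)$, which equals $\Lambda$ by the choice of $r$. So the set of values of $y_1$ is exactly $\log\Gamma$.

*The second system.* Apply Proposition 5.1 to the singleton $\{\alpha\}$, where $\alpha=\log_r(1/\kappa)\in[0,1]$, and call the distinguished variable $y_2$. Add the equation $k_\infty=\log r$. A solution exists by (a). By (b), every solution has $y_2=\alpha k_\infty=-\log\kappa$.

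*Conclusion.* Take the disjoint union of the two systems, over the direct product $H$ of their groups. Add a new distinguished fixed variable $y$ and the equation $y=y_1+y_2$. The values of $e^{-y}$ on solutions are exactly $\kappa\Gamma$.

Theorem 4.1 gives finitely generated groups $G,G'$ such that every quasi-isometry $G\to G'$ is scaling and $\mathrm{Sc}(G,G')=\kappa\Gamma$. Since $H\times\mathbb Z^J$ has derived length at most $3$, both groups are solvable of derived length at most $5$. ∎
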